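\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqshift}{\mathrel{\overset{\circ}{=}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Characterization for\\ Spectral and Trace Positivity of Matrix Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which products of matrix variables and their transposes have real eigenvalues, or nonnegative trace, for all real matrices of all sizes? Garbe and Wei showed that in both cases the answer is the cyclic permutations of squares $LL^T$. They also settled the case in which some variables are restricted to symmetric matrices. Their argument goes through random rigid graphs and the theory of positive graphs.

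We prove these theorems in full with elementary linear algebra. The proof evaluates a word of length $k$ at one explicit tuple of complex $k\times k$ matrices and then takes tensor powers. The same two steps give a short proof of the conjecture of Hillar and Johnson on words in positive definite matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring question about noncommutative polynomials is whether positivity on all matrices has an algebraic explanation. For positive semidefiniteness it does: by Helton's theorem~\cite{Hel}, such polynomials are sums of Hermitian squares. For nonnegativity of the trace, Klep and Schweighofer~\cite{KS} showed that the existence of the natural approximate certificates is equivalent to Connes' embedding conjecture, which is now known to be false~\cite{JNV}. This paper concerns the case of a single monomial.

\begin{quote}
\textbf{Main Question.} Which words in matrices and their transposes always have real eigenvalues, nonnegative eigenvalues, or nonnegative trace?
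\end{quote}

For words in two positive definite matrices, the question was raised by Lieb and by Pierce (see~\cite{HJ}). Lieb's motivation was the Bessis--Moussa--Villani conjecture, later proved by Stahl~\cite{Stahl}. Hillar and Johnson~\cite{HJ} found that $ABA^2B^2$ can have negative trace, and conjectured that the trace is always positive only for products of two palindromes.

Garbe and Wei~\cite{GW} answered the Main Question and deduced this conjecture. They encode a word as a graph by attaching random rigid graphs to the edges of a cycle. They then use a theorem on walk-tree partitions of positive graphs~\cite{PosGr}, prove that certain ``sun graphs'' are not positive, and analyze the possible symmetries of the cycle case by case. We know of no other proof in the literature.

Our proof needs none of these steps. Although the hypotheses concern real matrices, they force certain traces to be \emph{real} at \emph{complex} matrices, and a single substitution shows that this happens only for the expected words. The whole argument is contained in Sections~\ref{sec:prelim}--\ref{sec:proof}.

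\section{Main Results}\label{sec:results}

Let $\Sigma$ be a finite alphabet with an involution $a\mapsto a^T$. An \emph{unrestricted variable} contributes two letters $X_r$ and $X_r^T$. A \emph{symmetric variable} contributes one letter $X_r^\sym$, which is fixed by the involution. The transpose of a word $P=a_1\cdots a_k$ is $P^T=a_k^T\cdots a_1^T$. Throughout, $P$ has length $k\ge1$, while auxiliary words such as $L$ may be empty.

A \emph{substitution} is a family $A=(A_a)_{a\in\Sigma}$ of complex square matrices of a common size such that $A_{a^T}=A_a^*$ for all $a$, where $*$ is the conjugate transpose. We put $P(A)=A_{a_1}\cdots A_{a_k}$. The substitution is \emph{real} if all its entries are real. Thus a real substitution assigns arbitrary real matrices to the unrestricted variables and real symmetric matrices to the symmetric ones. We follow the terminology of~\cite{GW}.

\begin{defi}
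A word $P$ is \textbf{real-eigenvalued}, \textbf{spectrally nonnegative}, or \textbf{trace nonnegative} if, for every real substitution $A$ of every size, $P(A)$ has only real eigenvalues, only nonnegative real eigenvalues, or nonnegative trace, respectively.
\end{defi}

\begin{defi}
We write $P\eqshift Q$ if $Q$ is a cyclic permutation of $P$. The word $P$ is \textbf{symmetric} if $P\eqshift LL^T$ for some word $L$.
\end{defi}

\subsection{Characterizations for Arbitrary Matrix Substitutions}

The main theorem of Garbe and Wei is the following.

\begin{thm}[{\cite[Theorem 2.4]{GW}}]\label{thm:main}
For a word $P$ in unrestricted variables, the following are equivalent.
\begin{enumerate}
\item $P$ is symmetric.
\item $P$ is real-eigenvalued.
\item $P$ is spectrally nonnegative.
\item $P$ is trace nonnegative.
\end{enumerate}
\end{thm}

\subsection{Characterizations for Substitutions with Symmetry Restrictions}

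Theorem~\ref{thm:main} is a special case of the next two results, which allow both kinds of variables.

\begin{thm}[{\cite[Theorem 2.5]{GW}}]\label{thm:eig}
A word $P$ is real-eigenvalued if and only if $P\eqshift LL^T$ or $P\eqshift LL^TX_r^\sym$ for some word $L$ and, in the second case, some symmetric variable $X_r^\sym$.
\end{thm}

\begin{thm}[{\cite[Corollary 2.6 and Theorem 2.7]{GW}}]\label{thm:trace}
For every word $P$, being symmetric, being spectrally nonnegative, and being trace nonnegative are equivalent.
\end{thm}

The versions for positive definite matrices and for matrices with positive spectrum are stated and proved in Section~\ref{sec:other}.

\subsection{Proof Sketch and Connection to Earlier Work}

Write $P$ around a cycle of length $k$. Give each forward step a weight $\zeta$ with $\zeta^k=i$, and each backward step the weight $\bar\zeta$. This defines a substitution $C$. Only walks that go all the way around the cycle contribute to the imaginary part of a diagonal entry of $P(C)$. The forward walk from $0$ spells $P$ and contributes $i$. Among walks starting at even vertices, this can be cancelled only if some cyclic permutation of $P$ equals its own transpose. That proves Theorem~\ref{thm:eig}. For Theorem~\ref{thm:trace} we add the observation that tensor powers raise a trace to the $m$-th power, and that some power of any non-real number has negative real part.

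Several ingredients are borrowed. The weighted cycle with $\zeta^k=i$ appears, for multilinear polynomials, in the proof of~\cite[Theorem 2.1]{KS}. That theorem already implies that a word in Hermitian variables whose trace is always real is a cyclic permutation of its reverse. Hillar and Johnson~\cite{HJ2} used non-real traces at complex matrices as an obstruction to positive spectrum. The passage from complex to real matrices of twice the size is classical; it is used in~\cite{KS}, and in~\cite[Section 7]{GW} to deduce the complex theorems from the real ones. Tensor powers are a standard amplification device~\cite{Tao}.

We add two things. The first is the use of tensor powers to carry trace nonnegativity from real to complex matrices. The second is the restriction to even vertices, which separates squares $LL^T$ from words such as $X_1^\sym X_2^\sym$ that merely satisfy $P\eqshift P^T$. No result of the cited papers is used in the proofs.

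\section{Preliminaries}\label{sec:prelim}

Indices of letters are taken in $\ZZ_k=\ZZ/k\ZZ$. The cyclic permutations of $P=a_1\cdots a_k$ are the words $P_v=a_{v+1}\cdots a_{v+k}$ with $v\in\ZZ_k$, and $P_v^T$ means $(P_v)^T$. Since $MN$ and $NM$ have the same characteristic polynomial, so do all the matrices $P_v(A)$. We call $P$ \emph{reflective} if $P_j=P_j^T$ for some $j$.

\begin{fact}\label{fact:refl}
$P$ is reflective if and only if it has one of the two forms in Theorem~\ref{thm:eig}. In particular, $P$ is symmetric if and only if it is reflective and $k$ is even.
\end{fact}

\begin{proof}
A word equals its transpose exactly when it has the form $LL^T$ or $L^TX_r^\sym L$. The latter is a cyclic permutation of $LL^TX_r^\sym$.
\end{proof}

\begin{fact}\label{fact:real}
For every substitution $A$ there is a real substitution $\cR(A)$ such that $P(\cR(A))$ is similar over $\CC$ to $P(A)\oplus\overline{P(A)}$.
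\end{fact}

\begin{proof}
For $M=U+iV$ with $U,V$ real, let $\cR(M)=\left(\begin{smallmatrix}U&-V\\V&U\end{smallmatrix}\right)$. This map is multiplicative and satisfies $\cR(M^*)=\cR(M)^T$. So $\cR(A)=(\cR(A_a))_a$ is a real substitution with $P(\cR(A))=\cR(P(A))$. Finally, $\cR(M)$ acts as $M$ on the vectors $(x,-ix)$ and as $\overline M$ on the vectors $(x,ix)$.
\end{proof}

\begin{fact}\label{fact:powers}
If $z\in\CC$ and $\re z^m\ge0$ for all integers $m\ge1$, then $z\in[0,\infty)$.
\end{fact}

\begin{proof}
Otherwise $z\ne0$ has an argument $\theta$ with $0<|\theta|\le\pi$. The least $m$ with $m|\theta|>\pi/2$ satisfies $m|\theta|\le\pi$, so $\re z^m<0$.
\end{proof}

\section{Set-up of the Main Proof}\label{sec:setup}

\subsection{A substitution along a cycle}

Let $\zeta=e^{i\pi/(2k)}$, and let $E_{u,v}$ be the matrix units of $\CC^{k\times k}$, indexed by $u,v\in\ZZ_k$. For $a\in\Sigma$ define
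\[
C_a=\zeta\sum_{j:\,a_j=a}E_{j-1,j}\;+\;\bar\zeta\sum_{j:\,a_j^T=a}E_{j,j-1}.
\]
Then $C_a^*=C_{a^T}$, so $C$ is a substitution.

\begin{lem}\label{lem:cycle}
For every $v\in\ZZ_k$ we have $\im P(C)_{v,v}=\one[P_v=P]-\one[P_v^T=P]$.
\end{lem}

\begin{proof}
For each $j\in\ZZ_k$, draw a forward arc $j-1\to j$ with label $a_j$ and weight $\zeta$, and a backward arc $j\to j-1$ with label $a_j^T$ and weight $\bar\zeta$. These $2k$ arcs are regarded as distinct, also when $k\le2$. Then $C_a$ is the weighted adjacency matrix of the arcs labelled $a$. Hence $P(C)_{v,v}$ is the total weight of the closed walks from $v$ whose labels spell $P$.

If such a walk has $d$ more forward than backward steps, its weight is $\zeta^d$. It is closed and has $k$ steps, so $d\in\{0,k,-k\}$. Walks with $d=0$ have weight $1$. The only walk from $v$ with $d=k$ spells $P_v$ and has weight $i$. The only one with $d=-k$ spells $a_v^Ta_{v-1}^T\cdots a_{v-k+1}^T=P_v^T$ and has weight $-i$.
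\end{proof}

Let $V_0\subseteq\CC^k$ be spanned by the basis vectors $e_{2j}$, $j\in\ZZ_k$. If $k$ is odd, then $V_0=\CC^k$. If $k$ is even, let $V_1$ be spanned by the remaining basis vectors; every $C_a$ then maps $V_0$ into $V_1$ and $V_1$ into $V_0$. In both cases $P(C)$ maps $V_0$ into itself. Let $t_0$ be the trace of $P(C)$ on $V_0$.

\begin{lem}\label{lem:even}
If $P$ is not reflective, then $t_0$ is not real.
\end{lem}

\begin{proof}
The equation $P_{2j}^T=P$ says that $a_s=a_{2j+1-s}^T$ for all $s$. Replacing $s$ by $j+s$, this becomes $a_{j+s}=a_{j+1-s}^T$ for all $s$, which says that $P_j=P_j^T$. So it holds for no $j$. By Lemma~\ref{lem:cycle}, each diagonal entry $P(C)_{2j,2j}$ has nonnegative imaginary part, and $\im P(C)_{0,0}=1$. Thus $\im t_0\ge1$.
\end{proof}

For example, $P=X_1^\sym X_2^\sym$ gives $P(C)=\operatorname{diag}(i,-i)$. Here the full trace is real, but $t_0=i$.

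\subsection{Relating real and complex trace nonnegativity}

\begin{lem}\label{lem:tensor}
If $P$ is trace nonnegative, then $\tr P(A)\in[0,\infty)$ for every substitution $A$, real or not.
\end{lem}

\begin{proof}
For $m\ge1$, the Kronecker powers $A^{\otimes m}=(A_a^{\otimes m})_a$ form a substitution, and $P(A^{\otimes m})=P(A)^{\otimes m}$. By Fact~\ref{fact:real},
\[
0\le\tr P\bigl(\cR(A^{\otimes m})\bigr)=2\re\bigl[(\tr P(A))^m\bigr].
\]
Now apply Fact~\ref{fact:powers}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
By Fact~\ref{fact:refl}, we must show that $P$ is real-eigenvalued if and only if it is reflective. If $P_j=P_j^T$ and $A$ is a real substitution, then $P_j(A)$ is a real symmetric matrix, so $P(A)$ has real eigenvalues.

If $P$ is not reflective, then by Lemma~\ref{lem:even} the restriction of $P(C)$ to $V_0$ has a non-real trace, and hence a non-real eigenvalue. By Fact~\ref{fact:real}, this is also an eigenvalue of $P$ at the real substitution $\cR(C)$.
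\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
A symmetric word is spectrally nonnegative because $L(A)L(A)^T$ is positive semidefinite, and a spectrally nonnegative word is trace nonnegative.

Now let $P$ be trace nonnegative. Substituting the scalar $-1$ for every letter shows that $k$ is even. Let $t_0$ and $t_1$ be the traces of $P(C)$ on its invariant subspaces $V_0$ and $V_1$. For $m\ge1$, the coordinate subspace
\[
V_0^{\otimes m}\oplus V_1^{\otimes m}\subseteq(\CC^k)^{\otimes m}
\]
is invariant under every $C_a^{\otimes m}$. The restrictions to it are principal submatrices, so they again form a substitution. The trace of $P$ at this substitution is $t_0^m+t_1^m$. By Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:sums}
t_0^m+t_1^m\in[0,\infty)\qquad\text{for all }m\ge1.
\end{equation}
The cases $m=1,2$ show that $t_0+t_1$ and $t_0t_1$ are real, so $t_0$ and $t_1$ are the roots of a real quadratic. If $t_0$ were not real, then $t_1=\overline{t_0}$, and \eqref{eq:sums} would give $\re t_0^m\ge0$ for all $m$, contrary to Fact~\ref{fact:powers}. So $t_0$ is real, and $P$ is reflective by Lemma~\ref{lem:even}. As $k$ is even, $P$ is symmetric by Fact~\ref{fact:refl}.
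\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1, 3 and 4 are equivalent by Theorem~\ref{thm:trace}. Items 1 and 2 are equivalent by Theorem~\ref{thm:eig}, whose second form cannot occur without symmetric variables.
\end{proof}

\section{Other Generalizations: Complex Matrices and Positive Inputs}\label{sec:other}

Theorems~\ref{thm:main}--\ref{thm:trace} remain true if all complex substitutions are allowed. The sufficiency arguments are unchanged, and necessity already follows from the real substitutions.

We next recover Theorems 2.8--2.10 of~\cite{GW}, including the conjecture of Hillar and Johnson. A word in symmetric variables is \emph{nearly symmetric} if it is a product $UV$ of two possibly empty palindromes. This is equivalent to $P\eqshift P^T$. Indeed, if $U=a_1\cdots a_v$ and $V=a_{v+1}\cdots a_k$, then $P_v^T=U^TV^T$, so
\begin{equation}\label{eq:pal}
P_v^T=P\iff U=U^T\text{ and }V=V^T.
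\end{equation}
In particular, the notion is invariant under cyclic permutation.

\begin{thm}\label{thm:pd}
Let $P$ be a word in symmetric variables. If $P$ is nearly symmetric, then its eigenvalues are nonnegative at all positive semidefinite matrices and positive at all positive definite matrices. Otherwise $P$ has negative trace at some tuple of real positive definite matrices.
\end{thm}

\begin{proof}
A palindrome in positive semidefinite matrices is positive semidefinite, and a product of two such matrices has nonnegative eigenvalues. For positive definite inputs the product is also invertible.

Conversely, suppose that $P$ has nonnegative trace at all real positive definite matrices. Kronecker powers and $\cR$ preserve positive definiteness. So the proof of Lemma~\ref{lem:tensor} shows that $\tr P(A)$ is real whenever all $A_a$ are Hermitian positive definite. Take $A_a=C_a+xI$ with $x$ real. Then $\im\tr P(A)$ is a polynomial in $x$ that vanishes for all large $x$, and hence at $x=0$. Summing Lemma~\ref{lem:cycle} over all $v$ shows that $P_v^T=P$ for some $v$. By~\eqref{eq:pal}, $P$ is nearly symmetric.
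\end{proof}

\begin{thm}\label{thm:posspec}
Let $P$ be a word in unrestricted variables. If $P$ is symmetric or a power of one letter, then its eigenvalues are nonnegative (respectively, positive) whenever those of the substituted matrices are. Otherwise $P$ has negative trace at some tuple of real matrices with positive eigenvalues.
\end{thm}

\begin{proof}
The first statement is immediate. Suppose that $P$ has nonnegative trace at all real matrices with positive eigenvalues. Take new symmetric variables $Y_r,Z_r$, and form $Q$ from $P$ by replacing $X_r$ with the \emph{block} $Y_rZ_r$ and $X_r^T$ with the block $Z_rY_r$. A product of two positive definite matrices has positive eigenvalues. So Theorem~\ref{thm:pd} gives $Q=UV$ with palindromes $U,V$. Let $v$ be the length of $U$.

If $v$ is even, then $U$ and $V$ consist of whole blocks and come from words equal to their own transposes. Hence $P=LL^TMM^T\eqshift(L^TM)(L^TM)^T$ for some words $L,M$.

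If $v$ is odd, then both $Q$ and its odd shift $Q_v=Q^T$ are concatenations of blocks. So any two cyclically consecutive letters of $Q$ form a block. Thus $Q$ alternates between $Y_r$ and $Z_r$ for a single $r$, and $P$ is a power of one letter.
\end{proof}

\section{Conclusion and Open Questions}

The characterizations of Garbe and Wei follow from the imaginary parts of the diagonal entries of one matrix, together with the multiplicativity of the trace under tensor products. The proof also shows that a word of length $k$ that is not real-eigenvalued already fails at the explicit real $2k\times2k$ matrices $\cR(C_a)$. The witnesses for negative trace are much larger, since they are built from tensor powers. By contrast, Hillar and Johnson~\cite{HJ} exhibited negative traces with $3\times3$ matrices. We do not know the answer to the following question.

\begin{qu}
Is there an absolute constant $n$ such that every word that is not symmetric has negative trace at some real substitution of size $n$?
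\end{qu}

\end{document}
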